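\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\lead}{\par\medskip}
\newcommand{\pf}{\par\medskip\noindent\emph{Proof.}\enspace}

\newcommand{\Rel}{\mathbf{Rel}^{n}\mathbf{Cat}}
\newcommand{\Relm}{\mathbf{Rel}^{n-1}\mathbf{Cat}}
\newcommand{\Mk}{\mathbf{Mk}^{n}\mathbf{Cat}}
\newcommand{\MkP}{\mathbf{Mk}^{n}\mathbf{Pos}}
\newcommand{\sS}{\mathrm{s}^{n}\boldsymbol{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[A model structure for $n$-relative categories]
{A model structure for $n$-relative categories}
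\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Barwick and Kan proved that $n$-relative categories and $n$-simplicial spaces have the same homotopy theory, and left open whether this can be realized by a Quillen equivalence. We show that it can. For all $1\le n\le\omega$, the Reedy structure and each of its left Bousfield localizations lift to Quillen equivalent model structures on $n$-relative categories, in which all cofibrant objects are posets. We also show that the description of the Rezk equivalences by zigzags which they suggested fails, and we prove a corrected one.
\end{abstract}

\maketitle

\section{Background and motivation}

This opening section
\begin{itemize}
\item recalls what is known about relative and $n$-relative categories, and
\item states the two questions which we answer.
\end{itemize}

\subsection{Relative categories}
\label{s:one}

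Thomason \cite{T} lifted the model structure of simplicial sets to the category of small categories, by means of a two-fold subdivision and a class of inclusions called Dwyer maps. Barwick and Kan \cite[6.1]{BK1} did the same for \emph{relative categories}. They lifted the Reedy structure on simplicial spaces and all its left Bousfield localizations, among them the complete Segal structure of Rezk \cite{R}. In \cite{BK2} they identified the weak equivalences lifted from Rezk's structure with the \emph{DK-equivalences}, the maps which induce equivalences of simplicial localizations.

\subsection{$n$-Relative categories}
\label{s:two}

Iterating Rezk's construction gives a \emph{Rezk structure} on the category $\sS$ of $n$-simplicial spaces, which models $(\infty,n)$-categories \cite{B,Lu}. In \cite{BK3} Barwick and Kan defined a category $\Rel$ of \emph{$n$-relative categories} and a nerve $N\colon\Rel\to\sS$. Their main theorem says that $N$ is a homotopy equivalence of relative categories, for the Reedy and for the Rezk equivalences. For $n>1$ this is less than what \ref{s:one} provides for $n=1$, and they raise two questions.
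\begin{enumerate}
\item Is there a model structure which is Quillen equivalent to the Rezk structure on $\sS$ \cite[1.5]{BK3}?
\item An $n$-relative category gives rise to a category of zigzags, enriched over $\Relm$. Are the Rezk equivalences the maps which induce DK-equivalences of these enriched categories \cite[\S7, B]{BK3}?
\end{enumerate}

\subsection{Related work}

We know of no earlier answer to either question for $n>1$. Thomason's theorem has been extended to posets by Raptis \cite{Ra}, to $n$-fold categories by Fiore and Paoli \cite{FP}, to strict $2$-categories by Ara and Maltsiniotis \cite{AM}, and recently to strict $n$-categories for all $n\le\omega$ \cite{O}. All of these model homotopy types, rather than higher categories.

\subsection{The present paper}

The two obvious ways of extending the subdivision of \cite{BK1} both fail. If one subdivides a square whose sides point in two different directions, then the diagonal gives rise to indecomposable maps which belong to neither direction, so the result is not $2$-relative. If one subdivides the two factors separately, then the inclusion of the boundary is not a Dwyer map.

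We use a different subdivision, which subdivides the poset of \emph{faces} of a multisimplex and keeps an unsubdivided face over each flag. It has neither defect, and it lets us answer \ref{s:two}(i) affirmatively, with all the properties which \cite[6.1]{BK1} obtains for $n=1$. The answer to \ref{s:two}(ii) is negative, but becomes positive after a change in the enrichment.

\section{An overview}

\subsection{Summary}

The remaining sections are arranged as follows.
\begin{itemize}
\item \S\ref{S:cat} places $\Rel$ inside a larger category of \emph{$n$-marked categories}, where colimits are easy to describe.
\item \S\ref{S:sub} constructs the subdivision and the \emph{subdivided nerve} $N_\xi$.
\item \S\ref{S:main} states and proves the main result, apart from two propositions which are proved in \S\ref{S:prf}.
\item An appendix (\S\ref{S:app}) treats the DK-equivalences.
\end{itemize}

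\subsection{The subdivided nerve}

To each standard multisimplex we assign an explicit finite $n$-relative poset. This determines an adjunction
\[
  K_\xi\colon \sS\longleftrightarrow\Rel\colon N_\xi
\]
whose right adjoint is naturally Reedy equivalent to $N$. We allow $n=\omega$, that is, countably many directions.

\subsection{The main result}

In \S\ref{S:main} we prove

\begin{thmA}
  Let $1\le n\le\omega$. The Reedy structure on $\sS$ and each of its left Bousfield localizations, in particular the Rezk structure, lift along $N_\xi$ to Quillen equivalent, left proper, combinatorial model structures on $\Rel$. The weak equivalences are the maps which $N$ sends to weak equivalences, the cofibrations are Dwyer maps, and the cofibrant objects are posets. The lift of the Reedy structure is also right proper.
\end{thmA}

The lift of the Rezk structure is not right proper (\ref{s:notright}). Theorem~A implies the main theorem of \cite{BK3}, which we do not use, and shows that it remains true for $n$-relative \emph{posets} (\ref{s:cor}).

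\subsection{The proof}

Given the subdivision, we follow the plan of \cite{T} and \cite{BK1}: we compare $N_\xi$ with $N$, show that $N$ takes cell attachments to homotopy pushouts, and deduce that the unit is a Reedy equivalence. For $n=1$ our subdivision is not the one of \cite{BK1}. The weak equivalences are the same, but we make no such claim about the cofibrations.

\subsection{An appendix}

Call an $n$-relative category \emph{globular} if its nerve satisfies the constancy conditions of an $n$-fold Segal space; no Segal or completeness condition is imposed. In \S\ref{S:app} we define a variant $H$ of the enrichment of \cite{BK3} and an explicit globular replacement $C\mapsto\hat C$, and prove

\begin{thmB}
  Let $2\le n<\omega$. The enrichment of \cite[\S7]{BK3} does not take all Rezk equivalences to DK-equivalences. However, a map $f\in\Rel$ is a Rezk equivalence iff $H\hat f$ is a DK-equivalence. If the source and target of $f$ are globular, this holds iff $Hf$ is a DK-equivalence.
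\end{thmB}

\section{$n$-Relative and $n$-marked categories}
\label{S:cat}

Here we
\begin{itemize}
\item fix our conventions on $n$-simplicial spaces,
\item describe $\Rel$ as a coreflective subcategory of a simpler category, and
\item recall the nerve, homotopies and Dwyer maps.
\end{itemize}
Throughout, $1\le n\le\omega$. The \emph{directions} $i$ are $1,\dots,n$, or all positive integers if $n=\omega$.

\subsection{$n$-Simplicial spaces}
\label{s:ssp}

Let $\Delta^n$ be the full subcategory of the product of copies of $\Delta$, one for each direction, on the sequences $\bp=(p_1,p_2,\dots)$ with only finitely many nonzero terms. Then $\sS$ is the category of presheaves of sets on $\Delta^n\times\Delta$. We write $m=(\bp,q)$ for an object of $\Delta^n\times\Delta$, $\Delta[m]$ for the presheaf it represents, and $X_\bp$ for the simplicial set $X(\bp,-)$.

In the \textbf{Reedy structure} the cofibrations are the monomorphisms and the weak equivalences are the maps for which every $X_\bp\to Y_\bp$ is a weak equivalence. It is proper and combinatorial. By the Eilenberg--Zilber lemma, every monomorphism is a transfinite composition of pushouts of boundary inclusions $\partial\Delta[m]\to\Delta[m]$. Pushouts along monomorphisms are homotopy pushouts, and Reedy equivalences are closed under filtered colimits.

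By a \textbf{localization} of the Reedy structure we mean any cofibrantly generated model structure on $\sS$ with the same cofibrations and at least the same weak equivalences. It is left proper, as all objects are cofibrant.

For finite $n$, the \textbf{Rezk structure} is the localization whose fibrant objects are the Reedy fibrant \emph{complete $n$-fold Segal spaces} \cite{B,Lu}. We take direction $1$ to be the outermost one. Thus $X$, viewed as a simplicial object $k\mapsto X_k$ in direction $1$, is such a space if each $X_k$ is a complete $(n-1)$-fold Segal space, $X_0$ is homotopically constant, the Segal condition holds, and the Segal space $X_{\bullet,0,\dots,0}$ is complete. For $n=\omega$ we require this of the restriction to the first $k$ directions, for every $k$. The resulting homotopy theory is the limit of those of $(\infty,k)$-categories along the core functors.

\subsection{$n$-Marked categories}
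\label{s:mk}

An \textbf{$n$-marked category} $C$ is a small category $aC$ together with subcategories
\[
  wC\subset v_iC\subset aC
\]
which contain all the objects. These subcategories are the \textbf{markings}, and a \textbf{marked functor} is a functor which preserves each of them. We obtain a category $\Mk$, and a full subcategory $\MkP$ of the objects for which $aC$ is a poset. Subcategories always carry the induced markings.

Limits and colimits in $\Mk$ are formed on the categories $aC$. A limit is marked componentwise, and the markings of a colimit are generated by the images of the given ones. The subcategory $\MkP$ is reflective and closed under filtered colimits.

The category $\Mk$ is cartesian closed. The objects of $C^B$ are the marked functors, its maps are the natural transformations, and such a map lies in a marking iff all its components do.

We call $B$ \textbf{finite} if $aB$ is finite and $v_iB=wB$ for all but finitely many $i$. In that case $\Hom(B,-)$ preserves filtered colimits.

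\subsection{The nerve}
\label{s:nerve}

Let $[k]$ be the poset $0<\dots<k$. Let $[k]^w$ be $[k]$ with all maps in $w$. Let $[k]^{v_i}$ be $[k]$ with all maps in $v_i$ and only identities in the other markings. For $m=(\bp,q)$ put
\[
  P(\bp)=\prod_i\,[p_i]^{v_i}
  \qquad\text{and}\qquad
  K[m]=P(\bp)\times[q]^w .
\]
The \textbf{nerve} \cite[4.1]{BK3} of $C\in\Mk$ is given by $NC(m)=\Hom(K[m],C)$. Equivalently, $(NC)_\bp$ is the ordinary nerve of $w(C^{P(\bp)})$. The functor $N$ preserves limits and filtered colimits.

\subsection{$n$-Relative categories}
\label{s:rel}

For $C\in\Mk$ let $\tilde aC$ be the category with the objects of $C$ and the following presentation. The generators are the maps of the $v_iC$. The relations say that identity maps are identities, and that $y_2x_1=x_2y_1$ whenever this holds in $aC$ with $x_1,x_2\in v_iC$ and $y_1,y_2\in v_jC$, where $i=j$ is allowed. These relations include the composition in each $v_iC$, and they identify the copies of a map which lies in several markings.

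The object $C$ is an \textbf{$n$-relative category} \cite[3.3]{BK3} if $\tilde aC\to aC$ is an isomorphism. These objects span the full subcategory $\Rel\subset\Mk$. Each $K[m]$ is $n$-relative, because the relations allow any word to be sorted into one map in each coordinate.

\subsection{Proposition}
\label{s:coref}

\emph{The inclusion $\Rel\subset\Mk$ has a right adjoint $C\mapsto\tilde C$, and $N\tilde C=NC$. In particular $\Rel$ is closed under colimits in $\Mk$. The categories $\Rel$, $\Mk$ and $\MkP$ are locally finitely presentable.}

\pf The functors $v_iC\to\tilde aC$ are injective, as they remain so after composition with $\tilde aC\to aC$. Thus $\tilde aC$ and the given markings form an object $\tilde C$. The squares of \ref{s:rel} which commute in $\tilde C$ are those which commute in $C$, so $\tilde C$ is $n$-relative. If $B$ is $n$-relative, its presentation shows that every map $B\to C$ lifts uniquely to $\tilde C$. This gives the adjoint, and $B=K[m]$ gives $N\tilde C=NC$.

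For the last statement it suffices, by \cite[1.11]{AR}, to find strong generators consisting of finitely presentable objects. For $\Mk$ and $\MkP$ take $[0]$, $[1]^w$, the $[1]^{v_i}$, and $[1]$ with only identities marked. For $\Rel$ take the $K[m]$. Indeed $N$ is faithful on $\Rel$, and it reflects isomorphisms because the presentation of $\tilde C$ and its markings can be read off from $NC$. \qed

\subsection{Homotopies}
\label{s:htpy}

A \textbf{natural weak equivalence} is a natural transformation between marked functors $B\to C$ whose components lie in $wC$, that is, a map $B\times[1]^w\to C$. A marked functor is a \textbf{homotopy equivalence} if it has an inverse up to zigzags of natural weak equivalences. The functors $C^{(-)}$ and $(-)^B$ preserve homotopy equivalences. Hence $N$ takes homotopy equivalences to Reedy equivalences.

\subsection{Dwyer maps}
\label{s:dwyer}

Let $A\subset B$ be a sieve, so that every map of $B$ with target in $A$ lies in $A$. Let $Z\subset B$ be the full subcategory on the objects which receive a map from an object of $A$. The inclusion $A\subset B$, or any map isomorphic to it, is a \textbf{Dwyer map} if there are
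\begin{enumerate}
\item a marked functor $r\colon Z\to A$ which is the identity on $A$, and
\item a natural weak equivalence $\epsilon\colon r\to1_Z$ which is the identity on $A$.
\end{enumerate}
This is the marked form of the definition in \cite{BK1}, which rests on Cisinski's variant \cite{C} of Thomason's notion.

\section{The subdivided nerve functor}
\label{S:sub}

In this section we
\begin{itemize}
\item subdivide the $K[m]$ within $\Rel$,
\item show that the boundary inclusions become Dwyer maps, and
\item compare the resulting nerve with $N$.
\end{itemize}

\subsection{The subdivision}
\label{s:xi}

A \textbf{face} of $K[m]$ is a product of nonempty subsets of the factors $[p_i]$ and $[q]$. Each face is isomorphic to some $K[m']$. The faces are ordered by inclusion, and we write $\top$ for the largest one. A \textbf{flag} is a nonempty totally ordered set of faces.

Let $\xi[m]$ be the set of pairs $(c,x)$ in which $c$ is a flag and $x$ is an element of its smallest face $\min c$. Order it by
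\[
  (c,x)\le(c',x')\qquad\text{iff}\qquad c\subset c'\ \text{ and }\ x\le x' .
\]
A map of $\xi[m]$ lies in $w$ or $v_i$ iff its image under the projection
\[
  \pi\colon\xi[m]\longrightarrow K[m],\qquad \pi(c,x)=x,
\]
does. This makes $\xi[m]$ a finite marked poset.

A map $f\colon m\to m'$ of $\Delta^n\times\Delta$ takes faces to faces and flags to flags, by taking images, and $\min fc=f(\min c)$. So $(c,x)\mapsto(fc,fx)$ makes $\xi$ a functor of $m$, and $\pi$ is natural.

\subsection{Proposition}
\label{s:xirel}

\emph{The marked poset $\xi[m]$ is $n$-relative, and $\pi\colon\xi[m]\to K[m]$ is a homotopy equivalence.}

\pf Call a map \emph{horizontal} if it has the form $(c,x)\to(c',x)$. Call it \emph{vertical} if it has the form $(c,x)\to(c,x')$ and lies in some $v_i$. Horizontal maps lie in $w$.

If $(c,x)\le(c',x')$, then $x'\in\min c'\subset\min c$. So this map factors as
\[
  (c,x)\longrightarrow(c,x')\longrightarrow(c',x').\tag{$*$}
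\]
The first factor lies in $\{c\}\times\min c$, which is isomorphic to some $K[m']$, and is therefore a composition of vertical maps. Hence $\tilde a\xi[m]\to a\xi[m]$ is full.

If the given map lies in $v_i$, then so do both factors, and $(*)$ holds in $\tilde a\xi[m]$. In particular, in $\tilde a\xi[m]$ every generator, and every horizontal map followed by a vertical one, equals a vertical map followed by a horizontal one. Horizontal maps compose. So every map $(c,x)\to(c',x')$ of $\tilde a\xi[m]$ is a string of vertical maps from $(c,x)$ to $(c,x')$, followed by the horizontal map to $(c',x')$. Any two such strings are equal in $\tilde a\xi[m]$, because $K[m']$ is $n$-relative. Thus $\xi[m]$ is $n$-relative.

Finally put $s(x)=(\{\top\},x)$. Then $\pi s=1$, and
\[
  (c,x)\longrightarrow(c\cup\{\top\},x)\longleftarrow(\{\top\},x)
\]
is a zigzag of natural weak equivalences from the identity to $s\pi$. \qed

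\subsection{The adjunction}
\label{s:adj}

Let $K_\xi\colon\sS\to\Mk$ be the colimit preserving extension of $\Delta[m]\mapsto\xi[m]$. By \ref{s:coref} and \ref{s:xirel} it takes its values in $\Rel$. Its right adjoint is the \textbf{subdivided nerve}
\[
  N_\xi C(m)=\Hom(\xi[m],C).
\]
This functor preserves filtered colimits, and $\pi$ induces a natural map $\pi^*\colon N\to N_\xi$.

Let $\partial\xi[m]\subset\xi[m]$ be the full subposet of the $(c,x)$ with $\top\notin c$.

\subsection{Proposition}
\label{s:bdry}

\emph{The map $K_\xi\partial\Delta[m]\to K_\xi\Delta[m]$ is isomorphic to the inclusion $\partial\xi[m]\subset\xi[m]$, and this inclusion is a Dwyer map.}

\pf A face $\sigma$ determines a standard multisimplex $\Delta[\sigma]\subset\Delta[m]$. Its image under $K_\xi$ is the full subposet $\xi[\sigma]\subset\xi[m]$ of the $(c,x)$ with $\max c\subset\sigma$. Every multisimplex of $\partial\Delta[m]$ lies in a smallest proper face, so $\partial\Delta[m]$ is the colimit of the $\Delta[\sigma]$ over the poset of proper faces.

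Likewise a finite chain in $\partial\xi[m]$ with last element $(c,x)$ lies in $\xi[\sigma]$ iff $\sigma$ contains the proper face $\max c$. Applying this to objects, maps and composable pairs shows that compatible marked functors on the $\xi[\sigma]$ glue to a unique marked functor on $\partial\xi[m]$. This proves the first claim.

Clearly $\partial\xi[m]$ is a sieve. The poset $Z$ of \ref{s:dwyer} consists of the $(c,x)$ with $c\ne\{\top\}$. Put $r(c,x)=(c\setminus\{\top\},x)$. As $\pi r=\pi$, the functor $r$ is marked and the maps $r(c,x)\to(c,x)$ lie in $w$. \qed

\lead
The next proof is the bisimplicial argument of Latch, Thomason and Wilson \cite{LTW}, which is also used in \cite{BK1}.

\subsection{Proposition}
\label{s:key}

\emph{For every $C\in\Mk$, the map $\pi^*\colon NC\to N_\xi C$ is a Reedy equivalence.}

\pf The map $\pi\colon\xi[\bz,1]\to[1]^w$ classifies a map $\Delta[\bz,1]\to N_\xi[1]^w$. Hence a natural weak equivalence $B\times[1]^w\to B'$ gives a homotopy
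\[
  N_\xi B\times\Delta[\bz,1]\longrightarrow N_\xi(B\times[1]^w)\longrightarrow N_\xi B' .
\]
So $N_\xi$, like $N$, takes homotopy equivalences to Reedy equivalences.

Fix $\bp$ and consider the map of bisimplicial sets
\[
  F_{q,r}=\Hom(K[\bp,q]\times[r]^w,C)\longrightarrow
  E_{q,r}=\Hom(\xi[\bp,q]\times[r]^w,C).
\]
For fixed $q$ it is the ordinary nerve of $w(C^{K[\bp,q]})\to w(C^{\xi[\bp,q]})$, which is a weak equivalence by \ref{s:xirel}. So it induces a weak equivalence of diagonals.

For fixed $r$, the maps $F_{\bullet,0}\to F_{\bullet,r}$ and $E_{\bullet,0}\to E_{\bullet,r}$ arise by applying $(N-)_\bp$ and $(N_\xi-)_\bp$ to the homotopy equivalence $C\to C^{[r]^w}$. They are therefore weak equivalences, and so are the maps from $F_{\bullet,0}$ and $E_{\bullet,0}$ to the diagonals. It follows that $F_{\bullet,0}\to E_{\bullet,0}$ is a weak equivalence, and this is the map $(NC)_\bp\to(N_\xi C)_\bp$. \qed

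\section{The main result}
\label{S:main}

This section contains
\begin{itemize}
\item a more complete form of Theorem~A and a corollary,
\item their proofs, granting two propositions which are proved in \S\ref{S:prf}, and
\item an example which shows that right properness can fail.
\end{itemize}

\subsection{Theorem}
\label{s:main}

{\itshape
Let $1\le n\le\omega$, let $\cL$ be a localization of the Reedy structure on $\sS$, and let $\cE$ be one of $\Rel$, $\Mk$ and $\MkP$. Then $\cE$ has a combinatorial model structure such that
\begin{enumerate}
\item a map $f$ is a weak equivalence iff $N_\xi f$, or equivalently $Nf$, is one in $\cL$,
\item a map $f$ is a fibration iff $N_\xi f$ is one in $\cL$,
\item $K_\xi\colon\sS\leftrightarrow\cE\colon N_\xi$ is a Quillen equivalence,
\item every cofibration is a Dwyer map, and every cofibrant object is an $n$-relative poset, and
\item the structure is left proper, and it is right proper if $\cL$ is.
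\end{enumerate}
}

\subsection{Corollary}
\label{s:cor}

\emph{With the weak equivalences of \ref{s:main}, the functors}
\[
  \{\text{$n$-relative posets}\}\ \subset\ \Rel\ \xrightarrow{\ N\ }\ \sS
\]
\emph{are homotopy equivalences of relative categories. In particular every $(\infty,n)$-category is presented by an $n$-relative poset.}

\lead
The proofs depend on the following class of maps.

\subsection{$\xi$-Cofibrations}

A \textbf{$\xi$-cofibration} is a retract of a transfinite composition of pushouts, in $\Mk$, of the maps $\partial\xi[m]\to\xi[m]$. These maps are closed under pushouts. By \ref{s:bdry}, $K_\xi$ takes monomorphisms to $\xi$-cofibrations.

\subsection{Proposition}
\label{s:cof}

{\itshape
Let $C\to D$ be a $\xi$-cofibration. Then
\begin{enumerate}
\item it is a Dwyer map,
\item if $C$ is a poset, then so is $D$, and
\item for every map $C\to C'$ in $\Mk$, the map
\[
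  ND\amalg_{NC}NC'\longrightarrow N(D\amalg_CC')
\]
is a Reedy equivalence, and the same holds with $N_\xi$ in place of $N$.
\end{enumerate}
}

\subsection{Proposition}
\label{s:unit}

\emph{For every $X\in\sS$, the unit $\eta\colon X\to N_\xi K_\xi X$ is a Reedy equivalence.}

\subsection{A proof of theorem \ref{s:main}}

By \ref{s:cof}(ii) every $K_\xi X$ is an $n$-relative poset, so the adjunction restricts to $\cE$. Moreover $\cE$ is closed in $\Mk$ under filtered colimits and under pushouts along those $\xi$-cofibrations which lie in $\cE$. For $\Rel$ this follows from \ref{s:coref}, and for $\MkP$ from \ref{s:cof}(ii).

Let $I$ be the set of boundary inclusions and $J$ a set of generating trivial cofibrations of $\cL$. As $\cE$ is locally presentable, $K_\xi I$ and $K_\xi J$ permit the small object argument. By Kan's lifting theorem \cite[11.3.2]{H}, they generate a model structure whose weak equivalences and fibrations are created by $N_\xi$, provided that $N_\xi$ takes transfinite compositions of pushouts of maps in $K_\xi J$ to weak equivalences.

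So let $X\to Y$ be in $J$, and let $D$ be the pushout of $K_\xi Y\leftarrow K_\xi X\to C$. Consider
\[
  N_\xi C\longrightarrow Y\amalg_XN_\xi C\longrightarrow
  N_\xi K_\xi Y\amalg_{N_\xi K_\xi X}N_\xi C\longrightarrow N_\xi D .
\]
The first map is a trivial cofibration of $\cL$. The second is a Reedy equivalence by \ref{s:unit}, as both pushouts are along monomorphisms. The third is a Reedy equivalence by \ref{s:cof}(iii). The composition is a monomorphism by \ref{s:cof}(i), and hence a trivial cofibration. As $N_\xi$ preserves filtered colimits, it also takes transfinite compositions of such maps $C\to D$ to trivial cofibrations. This gives the model structure and, with \ref{s:key}, parts (i) and (ii).

A map $K_\xi X\to C$ is a weak equivalence iff $N_\xi K_\xi X\to N_\xi C$ is one. By \ref{s:unit} this holds iff the adjoint map $X\to N_\xi C$ is one, which proves (iii).

Every cofibration is a $\xi$-cofibration, so it is a Dwyer map and every cofibrant object is a poset. A cofibrant object is also a retract of an iterated colimit of $n$-relative categories, and so is $n$-relative. This proves (iv).

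Let $C\to D$ be a cofibration and $C\to C'$ a weak equivalence. Then $ND\to ND\amalg_{NC}NC'$ is a weak equivalence because $\cL$ is left proper. By \ref{s:cof}(iii), so is $D\to D\amalg_CC'$. Finally $N_\xi$ preserves pullbacks and fibrations and creates weak equivalences, so right properness passes from $\cL$ to $\cE$. \qed

\subsection{A proof of corollary \ref{s:cor}}

By \ref{s:unit} the functor $K_\xi$ preserves weak equivalences, and by the triangle identity the counit $K_\xi N_\xi\to1$ is a natural weak equivalence. Hence $K_\xi N_\xi$ is a homotopy inverse of the inclusion. The natural weak equivalences
\[
  K_\xi N\longrightarrow K_\xi N_\xi\longrightarrow1
  \qquad\text{and}\qquad
  1\longrightarrow N_\xi K_\xi\longleftarrow NK_\xi
\]
show that $K_\xi$ is a homotopy inverse of $N$. \qed

\subsection{Proposition}
\label{s:notright}

\emph{The lift of the Rezk structure is not right proper.}

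\pf If $wC$ consists of identities, then the zigzag in the proof of \ref{s:xirel} shows that $N_\xi C=NC$. So $N_\xi[k]^{v_1}$ is the standard $k$-simplex $\Delta_1[k]$ in direction $1$, which is discrete in the space direction and Rezk fibrant. The inclusion $[1]^{v_1}\to[2]^{v_1}$ with image $\{0,2\}$ is a fibration, because its nerve is a Reedy fibration between Rezk fibrant objects \cite[3.3.16]{H}.

Let $S\subset\Delta_1[2]$ be the union of the edges $01$ and $12$. The adjoint map $K_\xi S\to[2]^{v_1}$ is a Rezk equivalence. By \ref{s:unit} and the right properness of the Reedy structure, $N_\xi$ takes its pullback along the above fibration to a map which is Reedy equivalent to $\partial\Delta_1[1]\to\Delta_1[1]$. This is not a Rezk equivalence. \qed

\section{A proof of propositions \ref{s:cof} and \ref{s:unit}}
\label{S:prf}

We first treat a single attachment. The argument is Thomason's \cite[4.3]{T}, with the markings added.

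\subsection{Proposition}
\label{s:push}

{\itshape
Let $A\subset B$ be a Dwyer map of marked posets, let $f\colon A\to C$ be any map in $\Mk$, and let $D=B\amalg_AC$. Then
\begin{enumerate}
\item $C\to D$ is a Dwyer map,
\item if $C$ is a poset, then so is $D$, and
\item $NB\amalg_{NA}NC\to ND$ is a Reedy equivalence.
\end{enumerate}
}

\pf Let $Z$ and $r$ be as in \ref{s:dwyer}, and let $V\subset B$ be the full subposet on the objects not in $A$. We construct $D$ directly. Its objects are those of $C$ and those of $V$, and $C$ and $V$ are full marked subcategories. There are no maps from $V$ to $C$. For $c\in C$ and $b\in V$ put
\[
  D(c,b)=
  \begin{cases}
    C(c,frb)&\text{if $b\in Z$,}\\
    \emptyset&\text{otherwise,}
  \end{cases}
\]
with the markings of $C$. Maps of $C$ act on these sets by precomposition, and $b\le b'$ acts by postcomposition with $f(rb\le rb')$. The markings are closed under composition because $fr$ is marked.

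There is a marked functor $B\to D$ which is $f$ on $A$, is the identity on $V$, and sends $a\le b$, for $a\in A$ and $b\in V$, to $f(a\le rb)$. Let $u\colon B\to E$ and $g\colon C\to E$ be marked functors with $u|_A=gf$. A common extension to $D$ must send $h\in C(c,frb)=D(c,b)$ to $u(rb\le b)\circ g(h)$. This formula defines a functor, since
\[
  u(b\le b')\,u(rb\le b)=u(rb'\le b')\,gf(rb\le rb'),
\]
and the functor is marked because $rb\le b$ lies in $wB$. So $D$ is the pushout, and (ii) follows.

The subcategory $C$ is a sieve in $D$. The objects which receive a map from $C$ are those of $C$ and of $Z\cap V$; call the full subcategory on them $Z'$. Define $r'\colon Z'\to C$ to be the identity on $C$, to be $fr$ on $Z\cap V$, and to be the identification $D(c,b)=C(c,frb)$ on the remaining maps. The elements $1_{frb}\in D(frb,b)$ and the identities of $C$ form a natural weak equivalence $r'\to1$. This proves (i).

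The subcategories $Z$ and $V$ are cosieves which together contain all objects of $B$, and every $K[m]$ has an initial object. So every map $K[m]\to B$ lands in $Z$ or in $V$. The same holds for $Z'$ and $V$ in $D$, and $Z'\cap V=Z\cap V$. Therefore
\[
  NB=NZ\amalg_{N(Z\cap V)}NV
  \qquad\text{and}\qquad
  ND=NZ'\amalg_{N(Z\cap V)}NV,
\]
whence $ND=NB\amalg_{NZ}NZ'$. The maps $NA\to NZ$ and $NC\to NZ'$ are Reedy equivalences by \ref{s:htpy}. As $NA\to NB$ and $NZ\to NB$ are monomorphisms, (iii) follows. \qed

\subsection{A proof of \ref{s:cof}}

Suppose first that $C\to D$ is a pushout of $\partial\xi[m]\to\xi[m]$. Then (i) and (ii) follow from \ref{s:bdry} and \ref{s:push}. Apply \ref{s:push}(iii) to the attaching map and to its composition with $C\to C'$. The pasting law for homotopy pushouts then gives (iii) for $N$.

Next we check that these three properties pass to transfinite compositions. For (ii) this is clear. For (iii) use the pasting law at successor stages, and at limit stages the fact that $N$ and the Reedy equivalences are compatible with filtered colimits.

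For (i) we argue as in \cite{C}. Let $C\subset D$ and $D\subset D'$ be Dwyer maps, with data $(r,\epsilon)$ and $(r',\epsilon')$. If $z\in D'$ receives a map from an object of $C$, then so does $r'z$. Hence $rr'$ and the maps $\epsilon'_z\circ\epsilon_{r'z}$ make $C\subset D'$ a Dwyer map. These data extend $(r,\epsilon)$, so at limit stages we can take unions.

Finally, an arbitrary $\xi$-cofibration $C\to D$ is a retract of such a transfinite composition. After a pushout we may assume that the latter has the form $C\to D'$, and that the maps $j\colon D\to D'$ and $\rho\colon D'\to D$ with $\rho j=1$ are maps under $C$. Then (ii) and (iii) pass from $D'$ to $D$. Also $C$ is a sieve in $D$ with the induced markings, and if $(r,\epsilon)$ are data for $C\subset D'$, then $(rj,\rho\epsilon j)$ are data for $C\subset D$.

The statement about $N_\xi$ follows from that about $N$ and from \ref{s:key}, since $NC\to ND$ and $N_\xi C\to N_\xi D$ are monomorphisms. \qed

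\subsection{A proof of \ref{s:unit}}

Let $X=\Delta[m]$ with $m=(\bp,q)$, and let $\iota\colon\Delta[m]\to NK[m]$ classify the identity. A marked functor $K[\bp',q']\to[p_i]^{v_i}$ factors through $[p'_i]$. So in degree $\bp'$ the map $\iota$ is the product of the set $\Hom(\bp',\bp)$ with a map from $\Delta[q]$ to the nerve of the poset of all order preserving maps $P(\bp')\to[q]$. That poset has a least element, so $\iota$ is a Reedy equivalence. Now
\[
  N_\xi\pi\circ\eta=\pi^*\circ\iota\colon\Delta[m]\longrightarrow N_\xi K[m],
\]
as both sides classify $\pi$. By \ref{s:xirel} and \ref{s:key}, $N_\xi\pi$ and $\pi^*$ are Reedy equivalences, and hence so is $\eta$.

By \ref{s:cof}(iii), the functor $N_\xi K_\xi$ takes pushouts along monomorphisms to homotopy pushouts. So if the claim holds for $X'$ and for $\partial\Delta[m]$, then it holds for $X'\amalg_{\partial\Delta[m]}\Delta[m]$. It holds trivially for $\emptyset$. Induction on the total dimension, and then on the number of nondegenerate multisimplices, proves it for all $X$ which have only finitely many of these. Every $X$ is a filtered union of such subobjects, and $N_\xi K_\xi$ preserves filtered colimits. \qed

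\section{Appendix}
\label{S:app}

Here we prove Theorem~B. We
\begin{itemize}
\item give a counterexample for the enrichment of \cite{BK3}, and
\item show that a modified enrichment computes the hom-objects of the $(\infty,n)$-category presented by a globular $n$-relative category.
\end{itemize}

Now $n$ is finite, and $n\ge2$ unless stated otherwise. Let $\cP_n$ be the $\infty$-category of presheaves of spaces on $\Delta^n$, which the Reedy structure presents. Let $L_n$ be its reflection onto the complete $n$-fold Segal spaces, with $L_0$ the identity. The Rezk equivalences are the maps inverted by $L_n$. If $Y$ is a Segal object in direction $1$ and $Y_0$ is constant, we write $Y(x,y)\in\cP_{n-1}$ for the fibres of $Y_1\to Y_0\times Y_0$.

\subsection{Two enrichments}
\label{s:enr}

A \emph{type} is a finite, possibly empty, sequence of signs, which records the directions of the maps in a zigzag. A map of types $t\colon T\to T'$ is an order preserving and sign preserving function. It sends a zigzag $Z$ of type $T$ to a zigzag $t_*Z$ of type $T'$, by composing the maps in each fibre of $t$; an empty fibre gives an identity.

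Let $C\in\Rel$ and $x,y\in C$. Consider the category whose objects are the pairs $(T,Z)$, with $Z$ a zigzag of type $T$ from $x$ to $y$. A map $(T,Z)\to(T',Z')$ is a pair $(t,z)$, where $z\colon t_*Z\to Z'$ is a commutative ladder in $aC$ whose two outer rungs are identities. It lies in $w$, or in $v_i$ for $i\ge2$, if all rungs of $z$ do. We restrict the zigzags in one of two ways.
\begin{enumerate}
\item For $\Gr C(x,y)$, the forward maps are arbitrary and the backward maps are compositions of maps in $v_2C,\dots,v_nC$.
\item For $HC(x,y)$, the forward maps lie in $v_1C$ and the backward maps in $wC$.
\end{enumerate}
We then apply the coreflection \ref{s:coref}, which preserves products and nerves. Concatenation makes $\Gr C$ and $HC$ into categories enriched over $\Relm$. The first is the enrichment of \cite[7.3--7.6]{BK3}, renumbered so that the distinguished direction comes first.

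An enriched functor $F\colon\mathcal A\to\mathcal B$ is a \textbf{DK-equivalence} if
\begin{enumerate}
\setcounter{enumi}{2}
\item it induces Rezk equivalences on all hom-objects, and
\item for each $y\in\mathcal B$ there are $x\in\mathcal A$, $g\in\mathcal B(Fx,y)$ and $g'\in\mathcal B(y,Fx)$ such that $gg'$ and $g'g$ are equivalent to the identities in $L_{n-1}N\mathcal B(y,y)$ and $L_{n-1}N\mathcal B(Fx,Fx)$ respectively.
\end{enumerate}

\subsection{Proposition}
\label{s:counter}

\emph{The map $[1]^{v_2}\to[0]$ is a Rezk equivalence, but its image under $\Gr$ does not satisfy \ref{s:enr}\textup{(iii)}.}

\pf The first claim holds because $Y_0$ is constant for every complete $n$-fold Segal space $Y$. The hom-object of $\Gr[0]$ is the category of types with all maps in $w$. It has an initial object, so its nerve is Reedy equivalent to a point.

Let $C=[1]^{v_2}$. For a zigzag $Z$ from $0$ to $0$, let $\mu Z$ be the largest object which occurs in it. Then $\mu t_*Z=\mu Z$. Indeed, a maximal run of $1$'s is entered by a forward map and left by a backward map. These have different images under $t$, so some $1$ of the run survives. Hence $\mu$ is a marked functor $\Gr C(0,0)\to[1]^{v_2}$. It takes both values, because of the zigzag $0\to1\leftarrow0$.

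Direction $2$ is the outermost one for the hom-objects, so $N[1]^{v_2}$ is Rezk fibrant there, and it is discrete in the space direction. Every map to it from an object which is Rezk equivalent to a point is therefore constant. So $N\Gr C(0,0)$ is not such an object. \qed

\lead
Reordering the directions does not help. If the distinguished direction $1$ is not the outermost one, then $[1]^{v_1}\to[0]$ is a Rezk equivalence, while $\Gr[1]^{v_1}(1,0)$ is empty. As $H[1]^{v_2}(0,1)$ is empty too, the enrichment $H$ also needs a hypothesis, which we now describe.

\subsection{Globular objects}
\label{s:glob}

An $n$-simplicial space $X$ is \textbf{globular} if, for each $1\le j<n$, its restriction to $p_j=0$ is homotopically constant in the directions $j+1,\dots,n$. An object $C\in\Rel$ is globular if $NC$ is. All Rezk fibrant objects are globular, but globularity can be achieved by a much smaller construction.

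Let $X^j$ be the restriction of $X$ to $p_j=0$, regarded as constant in direction $j$. The degeneracies give a monomorphism $X^j\to X$. Let $R_jX(\bp,q)$ be the set of continuous maps
\[
  |\Delta[p_{j+1}]|\times\dots\times|\Delta[p_n]|\times|\Delta[q]|
  \longrightarrow|X(p_1,\dots,p_{j-1},0,-,\dots,-)| .
\]
The evident map $X^j\to R_jX$ models the reflection of $X^j$ onto the objects which are homotopically constant in the directions $>j$. It is a Rezk equivalence. Indeed, a map from either object to a complete $n$-fold Segal space $Y$ amounts to a map to the restriction of $Y$ to $p_j=0$, and that restriction is constant in those directions.

Hence $X\to G_jX=X\amalg_{X^j}R_jX$ is a Rezk equivalence. The object $G_jX$ satisfies the $j$th condition. It satisfies the $k$th condition, for $k>j$, if $X$ does, because then all three terms of the pushout do. By \ref{s:key} and \ref{s:unit}, the $n$-relative poset
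\[
  \hat C=K_\xi G_1\cdots G_{n-1}NC
\]
is therefore globular, and there are natural Rezk equivalences $C\leftarrow K_\xi NC\to\hat C$.

\subsection{Theorem}
\label{s:dk}

{\itshape
\begin{enumerate}
\item If $C\in\Rel$ is globular, then naturally in $C$ and $x,y\in C$,
\[
  (L_nNC)(x,y)\simeq L_{n-1}N\bigl(HC(x,y)\bigr).
\]
\item A map $f$ between globular objects is a Rezk equivalence iff $Hf$ is a DK-equivalence.
\item An arbitrary map $f\in\Rel$ is a Rezk equivalence iff $H\hat f$ is a DK-equivalence.
\end{enumerate}
}

\subsection{Known results}
\label{s:known}

The proof uses three facts.
\begin{enumerate}
\item The functor $L_1$ preserves finite products \cite[7.2]{R}.
\item Let $n\ge1$, and consider Segal objects $Y$ in complete $(n-1)$-fold Segal spaces with $Y_0$ constant. A map between such objects is inverted by $L_n$ iff it is fully faithful and essentially surjective. This applies in particular to $Y\to L_nY$. See \cite[7.7]{R} for $n=1$, and \cite[1.2.13]{Lu} or \cite[\S7]{Ha} in general.
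\item Let $E$ be a relative category. Let $\Gamma E(x,y)$ be the category of pairs $(T,Z)$ as in \ref{s:enr}, in which the backward maps and all rungs are weak equivalences. Then the nerve of $\Gamma E(x,y)$ is equivalent to $(L_1NE)(x,y)$, naturally and compatibly with composition.
\end{enumerate}
For (iii), note that $L_1NE$ is the localization of $E$ \cite[3.8]{MG}, that so is the hammock localization \cite{DK,Hi}, and that the latter is naturally equivalent to $\Gamma E$ \cite[35.6--35.7]{DHKS}. See also \cite{AC} for a recent treatment.

\lead
For $X\in\cP_n$ and $\bp\in\Delta^{n-1}$, let $X^{(\bp)}$ be the simplicial space $X(-,\bp)$. Points $x,y\in X(\bz)$ give points of every $X^{(\bp)}$ by degeneracy. Define $h_X(x,y)\in\cP_{n-1}$ by
\[
  h_X(x,y)(\bp)=(L_1X^{(\bp)})(x,y).
\]

\subsection{Proposition}
\label{s:hom}

{\itshape
Let $n\ge1$.
\begin{enumerate}
\item If $X\in\cP_n$ is globular, then $X(\bz)\to L_nX(\bz)$ is onto on components, each $h_X(x,y)$ is globular, and naturally
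\[
  (L_nX)(x,y)\simeq L_{n-1}h_X(x,y).
\]
\item The functor $L_n$ preserves finite products of globular objects.
\end{enumerate}
}

\pf We use induction, starting from the trivial case $n=0$ of (ii).

Let $X\to Y$ be obtained by reflecting each $X^{(\bp)}$ onto the Segal spaces. This map is inverted by $L_n$. The $0$-coskeleton of any space is a Segal space, so the reflection does not change degree $0$. Thus $Y_0=X_0$ is a constant object $S$. By \ref{s:known}(ii) for $n=1$ we have $Y(x,y)\simeq h_X(x,y)$. The globularity conditions with $j\ge2$ say that $\bp\mapsto X^{(\bp)}$ inverts certain maps of $\Delta^{n-1}$. Then $\bp\mapsto h_X(x,y)(\bp)$ inverts them too, so $h_X(x,y)$ is globular.

Put $Y'_k=L_{n-1}Y_k$. The map $Y\to Y'$ is inverted by $L_n$, and $Y'_0=S$. We claim that, for a map $A\to B$ in $\cP_{n-1}$ with $B$ constant, $L_{n-1}A\to B$ is obtained by applying $L_{n-1}$ to each fibre. Under the equivalence between objects over $B$ and $B$-indexed diagrams, the fibrewise construction gives a map $A\to A'$ over $B$. This is a colimit of maps inverted by $L_{n-1}$, so it suffices to see that $A'$ is local. The Segal, constancy and completeness conditions are locality with respect to maps $U\to V$ between objects with contractible realization. For these, $\Map(V,A')\to\Map(U,A')$ is a map over $B$ whose fibres are the corresponding maps for the fibres of $A'$. This proves the claim.

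Apply the claim to $Y_k\to S^{k+1}$, whose fibres are the products
\[
  h_X(x_0,x_1)\times\dots\times h_X(x_{k-1},x_k).
\]
By (ii) for $n-1$, the object $Y'$ is a Segal object with $Y'(x,y)\simeq L_{n-1}h_X(x,y)$. Now \ref{s:known}(ii) gives (i).

Let $X$ and $X'$ be globular. By (i), the map $L_n(X\times X')\to L_nX\times L_nX'$ is essentially surjective. By (i), \ref{s:known}(i) and (ii) for $n-1$, it is fully faithful. So it is an equivalence. \qed

\subsection{Proposition}
\label{s:zig}

\emph{For every $C\in\Rel$ there is a natural equivalence $N(HC(x,y))\simeq h_{NC}(x,y)$ in $\cP_{n-1}$.}

\pf Fix $\bp=(p_2,\dots,p_n)$ and let $P=\prod_{i\ge2}[p_i]^{v_i}$. Then $(NC)^{(\bp)}$ is the nerve of the relative category $E=(v_1(C^P),w(C^P))$. Regard $x$ and $y$ as constant diagrams. By \ref{s:known}(iii), $h_{NC}(x,y)(\bp)$ is the nerve of $\Gamma E(x,y)$.

The space $N(HC(x,y))_\bp$ is the nerve of the category of $P$-diagrams of zigzags and natural weak equivalences between them. In this category $\Gamma E(x,y)$ is the full subcategory of the diagrams whose underlying diagram of types is constant. The inclusion is natural in $\bp$ and $C$, so it remains to show that it induces a weak equivalence of nerves.

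We use the retraction which appears in the proof of \cite[2.5]{BK2}. Let $e$ be the terminal object of $P$. Given a diagram $u\mapsto(T_u,Z_u)$, write $t_u\colon T_u\to T_e$ for the structure maps. Then $u\mapsto(T_e,t_{u*}Z_u)$ is a marked diagram of constant type. This defines a retraction onto $\Gamma E(x,y)$, and the maps $(t_u,1)$, which lie in $w$, form a natural transformation from the identity to this retraction. \qed

\subsection{A proof of theorem \ref{s:dk}}

Part (i) follows from \ref{s:hom}(i) and \ref{s:zig}.

Let $f\colon C\to D$ be a map between globular objects. It is a Rezk equivalence iff $L_nNf$ is fully faithful and essentially surjective. By \ref{s:hom}(i), every object of $L_nNC$ is equivalent to an object of $C$, and likewise for $D$. So by (i), $L_nNf$ is fully faithful iff $Hf$ satisfies \ref{s:enr}(iii).

The hom-objects of $HD$ are globular by \ref{s:hom}(i) and \ref{s:zig}. Applying \ref{s:hom}(i) to them shows that every $1$-morphism of $L_nND$ between objects of $D$ is equivalent to the image of a zigzag. By construction this image is obtained from the functor $L_1((ND)^{(\bz)})\to(L_nND)^{(\bz)}$, so by \ref{s:known}(iii) concatenation of zigzags corresponds to composition. Hence $L_nNf$ is essentially surjective iff $Hf$ satisfies \ref{s:enr}(iv). This proves (ii).

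Part (iii) follows from (ii) and the natural Rezk equivalences of \ref{s:glob}. \qed

\begin{thebibliography}{DHKS}

\bibitem[AC]{AC} K. Arakawa and B. Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870.

\bibitem[AM]{AM} D. Ara and G. Maltsiniotis, \emph{Vers une structure de cat\'egorie de mod\`eles \`a la Thomason sur la cat\'egorie des $n$-cat\'egories strictes}, Adv. Math. \textbf{259} (2014), 557--654.

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem[B]{B} C. Barwick, \emph{$(\infty,n)$-Cat as a closed model category}, Ph.D. thesis, University of Pennsylvania, 2005.

\bibitem[BK1]{BK1} C. Barwick and D. M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. \textbf{23} (2012), 42--68.

\bibitem[BK2]{BK2} C. Barwick and D. M. Kan, \emph{In the category of relative categories the Rezk equivalences are exactly the DK-equivalences}, arXiv:1012.1541.

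\bibitem[BK3]{BK3} C. Barwick and D. M. Kan, \emph{$n$-relative categories: a model for the homotopy theory of $n$-fold homotopy theories}, arXiv:1102.0186.

\bibitem[C]{C} D.-C. Cisinski, \emph{La classe des morphismes de Dwyer n'est pas stable par r\'etractes}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{40} (1999), 227--231.

\bibitem[DHKS]{DHKS} W. G. Dwyer, P. S. Hirschhorn, D. M. Kan and J. H. Smith, \emph{Homotopy limit functors on model categories and homotopical categories}, Math. Surveys Monogr. 113, Amer. Math. Soc., 2004.

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra \textbf{18} (1980), 17--35.

\bibitem[FP]{FP} T. M. Fiore and S. Paoli, \emph{A Thomason model structure on the category of small $n$-fold categories}, Algebr. Geom. Topol. \textbf{10} (2010), 1933--2008.

\bibitem[H]{H} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

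\bibitem[Ha]{Ha} R. Haugseng, \emph{Iterated spans and classical topological field theories}, arXiv:1409.0837.

\bibitem[Hi]{Hi} V. Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016), 27--48.

\bibitem[LTW]{LTW} D. M. Latch, R. W. Thomason and W. S. Wilson, \emph{Simplicial sets from categories}, Math. Z. \textbf{164} (1979), 195--214.

\bibitem[Lu]{Lu} J. Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.

\bibitem[MG]{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. \textbf{19} (2019), 3217--3260.

\bibitem[O]{O} OpenAI, \emph{Thomason model structures in every strict higher dimension}, preprint, September 2026, github.com/openai/math.

\bibitem[R]{R} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Ra]{Ra} G. Raptis, \emph{Homotopy theory of posets}, Homology Homotopy Appl. \textbf{12} (2010), 211--230.

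\bibitem[T]{T} R. W. Thomason, \emph{Cat as a closed model category}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{21} (1980), 305--324.

\end{thebibliography}

\end{document}
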